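\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{braket}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\SV}{\mathcal{SV}ir_{q,k}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Vir}{\mathrm{Vir}}
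\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\fno}[1]{{}^{\circ}_{\circ}\,#1\,{}^{\circ}_{\circ}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title{Kac Determinant of the $q$-Deformed $N=2$ Superconformal Algebra and a $q$-Virasoro Algebra Arising from Its Fermionic Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Awata, Harada, Kanno and Shiraishi defined a $q$-deformation $\SV$ of the $N=2$ superconformal algebra.
They assumed a Poincar\'e--Birkhoff--Witt (PBW) theorem for its Verma modules and conjectured that its Kac determinants factorize.
In this paper, we prove the PBW theorem and compute all the Kac determinants, in both the Neveu--Schwarz and the Ramond sector.
The results hold at every value of the parameters for which the algebra is defined.
We bosonize one fermionic current, fuse it with the other, and decouple a Heisenberg part, which leaves a $q$-deformed Virasoro current.
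This realizes $\SV$ by free fermions, one boson and the $q$-deformed Virasoro algebra.
We also show that, away from roots of unity and from the charged zeros of the determinant, the realization identifies the Verma modules and the irreducible highest weight modules of $\SV$ with those of the $q$-deformed Virasoro algebra tensored with a Fock space.
\end{abstract}

\section{Introduction}

The $q$-deformed Virasoro algebra was found in \cite{SKAO} as an algebra whose singular vectors are Macdonald polynomials.
Its Kac determinant was conjectured there and established by Bouwknegt and Pilch \cite{BP}.
The same algebra appears in the tensor product of two Fock modules of the quantum toroidal $\mathfrak{gl}_1$ algebra after a Heisenberg factor is removed \cite{FHSSY}, and the Kac determinant for any number of Fock modules was obtained in \cite{OhKac}.
Much less is known about deformations of superconformal algebras.
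Awata, Harada, Kanno and Shiraishi \cite{AHKS} defined a $q$-deformation $\SV$ of the $N=2$ superconformal algebra by generators $K^{\pm}_m$, $T_m$, $G^{\pm}_m$ and relations.
The relations contain infinite sums, one of them is quartic, and no PBW theorem was available.
Assuming that the Verma modules have the undeformed character, the authors of \cite{AHKS} computed the Kac determinants at low levels and conjectured that they always factorize, as they do in the undeformed case \cite{BFK,DPY,Nam,KM}.
They supported the conjecture by computing the vanishing lines that come from screening operators.

In this paper, we prove the PBW theorem and evaluate the Kac determinants, which settles this conjecture.
Our main tool is the following set of operators.
We write $a=q^{k+2}$, $b=q^{k+1}$, $\br{x}=x-x^{-1}$ and $\mu=\br{a}/\br{b}$.
The full definition is Definition \ref{def: main}.

\begin{definition*}
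Let $\cT(z)$ be the current of the $q$-deformed Virasoro algebra, and let $Y(z)$ be a vertex operator whose contraction with itself is the structure function of $\cT(z)$.
Let $V(z_1,\dots|w_1,\dots)$ be the normal ordered product of bosonized free fermions $\psi^+(z_i)$ and $\psi^-(w_j)$.
With $X(z)=uY(z)\cT(z)$ and $B(z)=u^2\no{Y(bz)Y(z/b)}$, set
\begin{align}
G^+(z)&=V(z|),\qquad K^-(z)K^+(z)=V(a^2z|z)B(z),\\
G^-(z)&=\br{q}^{-2}\Big(V(|b^2z)X(bz)-V(|a^2z)-V(a^2b^2z|b^2z,b^4z)B(b^2z)\Big),\\
T(z)&=X(z)-\mu V(a^2bz|b^3z)B(bz).
\end{align}
\end{definition*}

The idea behind these formulas comes from Ohkubo's work \cite{Oh} on a $q$-deformation of the direct sum of the $N=1$ super Virasoro algebra and a fermion algebra.
There, two bosonized fermionic currents are obtained from the quantum toroidal $\mathfrak{gl}_2$ algebra by decoupling the Cartan part.
When they are fused at a special ratio of their arguments, the result is a $q$-deformed Virasoro current.
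We look for the same structure in $\SV$.
Here $T(bw)$ is the fusion of $G^+(z)$ and $G^-(w)$ at $z=b^2w$.
If $G^+(z)$ is bosonized, then $T(z)$ becomes a $q$-deformed Virasoro current after we subtract one exponential and decouple the Heisenberg factor $Y(z)$.
This current accounts for the uncharged zeros of the determinant, so we never need to integrate a screening current.

Let $M_{h,u}$ be the Verma module in the Neveu--Schwarz sector on whose highest weight vector $T_0=h$ and $K_0^{\pm}=u$.
Define $P(n,j)$ and $P_\ell(n,j)$ for $\ell\in\Z+\frac12$ by
\begin{gather}
\chi(p,\zeta)=\prod_{m\geq1}\frac{(1+\zeta p^{m-\frac12})(1+\zeta^{-1}p^{m-\frac12})}{(1-p^m)^2}=\sum_{n,j}P(n,j)\,p^n\zeta^j,\label{eq: chi}\\
\frac{\zeta^{\sgn\ell}p^{|\ell|}}{1+\zeta^{\sgn\ell}p^{|\ell|}}\,\chi(p,\zeta)=\sum_{n,j}P_\ell(n,j)\,p^n\zeta^j,\label{eq: Pl}
\end{gather}
and set
\begin{align}
f_{r,s}&=(h+\mu u^2)^2-u^2\eta_{r,s}^2,\qquad \eta_{r,s}=q^ra^{-s}+q^{-r}a^s,\label{eq: f}\\
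g_\ell&=h+\mu u^2-q^{2\ell}u^2-q^{-2\ell}.\label{eq: g}
\end{align}
Our results are as follows (see Sections \ref{sec: Kac} and \ref{sec: irr}).

\begin{theorem*}
Suppose that $q^2\neq1$, $a^2\neq1$ and $b^4\neq1$.
The ordered monomials in the creation operators form a basis of $M_{h,u}$, so its character is $\chi(p,\zeta)$.
In this basis, the Kac determinant at level $n$ and charge $j$ is
\begin{equation}
\prod_{r,s\geq1}\Big(-\big(a^ju\br{a^r}\br{q^r}\big)^2f_{r,s}\Big)^{P(n-rs,j)}
\prod_{\ell\in\Z+\frac12}\Big(b^{-2\ell}\br{q}^{-2}g_\ell\Big)^{P_\ell(n,j)}.
\end{equation}
The Ramond sector is obtained by the substitution in Theorem \ref{thm: Ramond}.
Suppose further that $q$ and $a$ are not roots of unity, that $b^{2m}\neq-1$ for all $m$, and that no $g_\ell$ vanishes.
Then $M_{h,u}$ and its irreducible quotient are the tensor products of a Fock space with the corresponding modules of the $q$-deformed Virasoro algebra of highest weight $\eta=(h+\mu u^2)/u$.
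\end{theorem*}

Several earlier works are close to ours.
In the undeformed theory, realizations of the $N=2$ algebra by a Virasoro algebra, a boson and free fermions go back to \cite{GRS,BLNW}.
They belong to the family of inverse Hamiltonian reductions \cite{Sem,Ada}.
A $q$-analogue of inverse reduction for subregular W-algebras was recently developed by Bershtein, Bourgine and Fursman \cite{BBF}, and free field currents extending deformed W-algebras were constructed in \cite{Har,FJM}.
Our realization is of the same kind.
It differs from the twisted Wakimoto realization of \cite{AHKS}, and it is valid over an arbitrary graded module of the $q$-deformed Virasoro algebra with levels bounded below.
Extremal vectors and spectral flow are standard tools for the undeformed algebra \cite{SS,FST}, and we adapt them to $\SV$.
Determining a Kac determinant from its zeros and its leading term is also a classical strategy, used in the deformed setting in \cite{BP,OhKac}.
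Apart from the boson--fermion correspondence and basic properties of symmetric functions, the only results that we quote without proof are those in Fact \ref{fact: Vir}.

The rest of the paper is arranged in the following way.
Section \ref{sec: main} recalls $\SV$ and constructs the main operators.
Section \ref{sec: Verma} shows that the ordered monomials span the Verma module.
Section \ref{sec: lim} computes the leading term of the determinant in $h$.
Section \ref{sec: Kac} finds its zeros and proves the determinant formula and the PBW theorem.
Section \ref{sec: irr} treats irreducible modules and the Ramond sector.
The realization is verified in Appendix \ref{sec: pf real}, and two lemmas on the quartic relation are proved in Appendix \ref{sec: W}.

\section{Construction of the main operators}\label{sec: main}

In this section, we first recall the relations of $\SV$ from \cite{AHKS}.
We then express its currents in terms of free fermions, a boson and the $q$-deformed Virasoro current.

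\subsection{Definition of the $q$-deformed $N=2$ superconformal algebra}

Let $q$ and $b$ be non-zero complex numbers, and put $a=qb$.
The level $k$ of \cite{AHKS} enters only through $b=q^{k+1}$.
We fix square roots of $q$ and $b$, and use the notation
\begin{equation}
\br{x}=x-x^{-1},\qquad \ang{x}=x^{\frac12}-x^{-\frac12},\qquad
\mu=\frac{\br{a}}{\br{b}},\qquad \kappa=-\mu\br{q}.
\end{equation}
Throughout the paper we assume
\begin{equation}\label{eq: adm}
\br{q}\br{a}\br{b^2}\neq0,
\end{equation}
which is the condition for the structure constants below to be defined.
Set
\begin{equation}
\gamma(x)=\frac{\ang{aqx}\ang{x/aq}}{\ang{bx}\ang{x/b}},\qquad
\gamma_0(x)=\frac{\ang{q^2x}\ang{x/q^2}}{\ang{b^2x}\ang{x/b^2}},\qquad
\gamma_{\pm}(x)=\frac{\ang{a^{\pm2}x}}{\ang{x}}.
\end{equation}
These are rational functions of $x$.
For the two sectors $\mathrm{A}=\NS,\Ra$, let $\Z^{\NS}=\Z+\frac12$, $\Z^{\Ra}=\Z$ and $\delta^{\mathrm A}(x)=\sum_{m\in\Z^{\mathrm A}}x^m$.
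We abbreviate $\delta^{\Ra}$ to $\delta$, and write $[\ ,\ ]_+$ for the anticommutator.

The generators of $\SV$ in the sector $\mathrm A$ are the coefficients of
\begin{equation}
K^{\pm}(z)=\sum_{\pm m\geq0}K^{\pm}_mz^{-m},\qquad
T(z)=\sum_{m\in\Z}T_mz^{-m},\qquad
G^{\pm}(z)=\sum_{m\in\Z^{\mathrm A}}G^{\pm}_mz^{-m}.
\end{equation}
We put $K(z)=K^-(z)K^+(z)$, and $\widehat{A}(z)=K^-(z)A(z)K^+(z)$ for any current $A(z)$.
The coefficient of $z^{-m}$ in a current $A(z)$ is denoted by $A_m$.

\begin{definition}[\cite{AHKS}]\label{def: SV}
The algebra $\SV$ is defined by the conditions that $K_0^+=K_0^-$ is invertible and
\begin{gather}
[K^{\pm}(z),K^{\pm}(w)]=0,\qquad K^+(z)K^-(w)=\gamma_0(w/z)K^-(w)K^+(z),\label{eq: KK}\\
T(z)K^-(w)=\gamma(w/z)K^-(w)T(z),\qquad K^+(z)T(w)=\gamma(w/z)T(w)K^+(z),\label{eq: KT}\\
G^{\pm}(z)K^-(w)=\gamma_{\pm}(w/z)K^-(w)G^{\pm}(z),\qquad K^+(z)G^{\pm}(w)=\gamma_{\mp}(w/z)G^{\pm}(w)K^+(z),\label{eq: KG}\\
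[G^{\pm}(z),G^{\pm}(w)]_+=0,\label{eq: GG0}\\
\br{q}^2[G^+(z),G^-(w)]_+=\frac{\br{q}}{\br{b}}\delta^{\mathrm A}\Big(\frac{b^4w}{z}\Big)K(b^2w)+\delta^{\mathrm A}\Big(\frac{b^2w}{z}\Big)T(bw)-\delta^{\mathrm A}\Big(\frac{a^2w}{z}\Big),\label{eq: GG}\\
[G^{\pm}(z),T(w)]=\mp\kappa\,\delta^{\mathrm A}\Big(\frac{b^{\pm3}w}{z}\Big)\widehat{G}^{\pm}(b^{\pm1}w),\label{eq: GT}\\
[T(z),T(w)]=\mu\br{a}\Big(\delta\Big(\frac{b^2w}{z}\Big)\widehat{W}(bw)-\delta\Big(\frac{w}{b^2z}\Big)\widehat{W}(w/b)\Big).\label{eq: TT}
\end{gather}
The rational functions are expanded in $w/z$.
The current $W(z)$ has the modes
\begin{equation}\label{eq: W}
W_l=c_l(b^2)\frac{\br{q}}{\br{b}}K_l+c_l(b)T_l-c_l(a)\delta_{l,0}-\br{q}^3\sum_{m+n=l}\fno{G^+_mG^-_n}.
\end{equation}
Here $\fno{G^+_mG^-_n}$ is $G^+_mG^-_n$, $\frac12[G^+_m,G^-_n]$ or $-G^-_nG^+_m$ according as $m<n$, $m=n$ or $m>n$.
The constant $c_l(\xi)$ is $\br{q}/\br{\xi}$ if $l+2\Z^{\mathrm A}$ consists of odd integers, and $\br{q}(\xi+\xi^{-1})/2\br{\xi}$ otherwise.
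\end{definition}

In modes, (\ref{eq: GG})--(\ref{eq: TT}) read
\begin{gather}
\br{q}^2[G^+_m,G^-_n]_+=\frac{\br{q}}{\br{b}}b^{2(m-n)}K_{m+n}+b^{m-n}T_{m+n}-a^{m-n}\delta_{m+n,0},\label{eq: GG mode}\\
[G^{\pm}_m,T_n]=\mp\kappa\,b^{\pm(2m-n)}\widehat{G}^{\pm}_{m+n},\qquad
[T_m,T_n]=\mu\br{a}\br{b^{m-n}}\widehat{W}_{m+n}.\label{eq: GT mode}
\end{gather}
We consider only modules in which each vector is killed by $K^+_m$, $T_m$ and $G^{\pm}_m$ for all large $m$.
Every infinite sum in the relations then becomes finite on each vector.
A generator with index $m$ has \emph{level} $-m$.
The \emph{charge} of $G^{\pm}_m$ is $\pm1$, and the other generators have charge $0$.
The relations are homogeneous for both gradings.
They are also preserved by the anti-involution
\begin{equation}\label{eq: star}
(K^{\pm}_m)^*=K^{\mp}_{-m},\qquad T_m^*=T_{-m},\qquad (G^{\pm}_m)^*=G^{\mp}_{-m}.
\end{equation}
We work in the Neveu--Schwarz sector until Section \ref{subsec: Ramond}.

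\subsection{Free fermions and decoupling of the Heisenberg part}

In this subsection we assume in addition that
\begin{equation}\label{eq: adm2}
b^{2m}\neq-1\qquad(m\geq1).
\end{equation}
The $q$-deformed Virasoro algebra is generated by the modes of $\cT(z)=\sum_{m\in\Z}\cT_mz^{-m}$ with
\begin{gather}
F(w/z)\cT(z)\cT(w)-F(z/w)\cT(w)\cT(z)=\kappa\Big(\delta\Big(\frac{b^2w}{z}\Big)-\delta\Big(\frac{w}{b^2z}\Big)\Big),\label{eq: qVir}\\
F(x)=\exp\Big(-\sum_{m>0}\frac{\br{a^m}\br{q^m}}{b^m+b^{-m}}\frac{x^m}{m}\Big).
\end{gather}
The parameters called $(q,t)$ in \cite{SKAO} are our $(a^2,q^2)$.
Note that $F(bx)F(x/b)=\gamma(x)$.

Let $\cH$ be the Fock space of the Heisenberg algebra
\begin{equation}
[y_m,y_n]=-m\frac{\br{a^m}\br{q^m}}{b^m+b^{-m}}\delta_{m+n,0}\qquad(m,n\neq0),
\end{equation}
and put $Y^{\pm}(z)=\exp\big(\sum_{m>0}y_{\pm m}z^{\mp m}/m\big)$ and $Y(z)=Y^-(z)Y^+(z)$.
Then we have $Y^+(z)Y^-(w)=F(w/z)Y^-(w)Y^+(z)$.
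For a partition $\nu$, we write $\cT_{-\nu}=\cT_{-\nu_1}\cT_{-\nu_2}\cdots$ and $\cT_\nu=\cdots\cT_{\nu_2}\cT_{\nu_1}$.
Let $\pi(m)$ be the number of partitions of $m$.

\begin{fact}[\cite{SKAO,BP}]\label{fact: Vir}
Let $M^{\Vir}_\eta$ be the Verma module generated by $\ket{\eta}$ with $\cT_0\ket{\eta}=\eta\ket{\eta}$ and $\cT_m\ket{\eta}=0$ for $m>0$.
\begin{enumerate}
\item[(i)] Any word in the $\cT_m$ applied to $\ket{\eta}$ is a linear combination of the vectors $\cT_{-\nu}\ket{\eta}$ with coefficients polynomial in $\eta$.
The same holds for $\bra{\eta}$ and the covectors $\bra{\eta}\cT_\nu$.
\item[(ii)] There are constants $C_m$ independent of $\eta$ such that
\begin{equation}
\det\big(\bra{\eta}\cT_\nu\cT_{-\nu'}\ket{\eta}\big)_{|\nu|=|\nu'|=m}=C_m\prod_{r,s\geq1}(\eta^2-\eta_{r,s}^2)^{\pi(m-rs)}.
\end{equation}
\item[(iii)] Let $y'_m$ be bosons with $[y'_m,y'_n]=-[y_m,y_n]$, and define $Y'(z)$ from them in the same way as $Y(z)$.
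For $v\neq0$, the current $\cT(z)=vY'(z)+v^{-1}\no{Y'(b^2z)^{-1}}$ satisfies (\ref{eq: qVir}).
The Fock vacuum is a highest weight vector with $\eta=v+v^{-1}$.
\end{enumerate}
\end{fact}

Next we introduce the fermions.
Let $[\varphi_m,\varphi_n]=m\delta_{m+n,0}$ and $[\varphi_m,Q]=\delta_{m,0}$.
Let $\cF=\bigoplus_{j\in\Z}\C[\varphi_{-1},\varphi_{-2},\dots]e^{jQ}\ket{0}$, where $e^{jQ}\ket{0}$ has charge $j$ and level $j^2/2$.
For $c=r-s$, set
\begin{align}
V(z_1,\dots,z_r|w_1,\dots,w_s)={}&e^{cQ}\Big(\frac{z_1\cdots z_r}{w_1\cdots w_s}\Big)^{\varphi_0+\frac c2}
\exp\Big(\sum_{m>0}\frac{\varphi_{-m}}{m}\Big(\sum_iz_i^m-\sum_iw_i^m\Big)\Big)\nonumber\\
&\times\exp\Big(-\sum_{m>0}\frac{\varphi_m}{m}\Big(\sum_iz_i^{-m}-\sum_iw_i^{-m}\Big)\Big).
\end{align}
An argument that occurs on both sides of the bar can be deleted.
By the boson--fermion correspondence, the modes of $\psi^+(z)=V(z|)$ and $\psi^-(z)=V(|z)$ satisfy
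\begin{equation}
[\psi^+_m,\psi^-_n]_+=\delta_{m+n,0},\qquad[\psi^{\pm}_m,\psi^{\pm}_n]_+=0\qquad(m,n\in\Z+\tfrac12),
\end{equation}
and $\cF$ is their Fock space.

The next definition is found as follows.
If $G^+(z)=\psi^+(z)$, then (\ref{eq: KG}) says that $K(z)$ is $V(a^2z|z)$ times a factor $B(z)$ commuting with the fermions.
The relation (\ref{eq: KK}) fixes the contraction of $B(z)$ with itself.
The three delta functions in (\ref{eq: GG}) suggest three terms in $G^-(z)$, and the fusion at $z=b^2w$ leaves one undetermined current $X(z)$.
Finally, (\ref{eq: GG0}) holds if $X(z)$ is a $q$-deformed Virasoro current multiplied by $uY(z)$.

\begin{definition}\label{def: main}
Let $\cV$ be a module of the $q$-deformed Virasoro algebra graded by non-negative levels, and let $u\neq0$.
On $\cF\otimes\cH\otimes\cV$, set
\begin{gather}
X(z)=uY(z)\cT(z),\qquad B^{\pm}(z)=uY^{\pm}(bz)Y^{\pm}(z/b),\qquad B(z)=B^-(z)B^+(z),\\
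\Lambda_1(z)=V(|a^2z),\qquad\Lambda_2(z)=V(|b^2z)X(bz),\qquad\Lambda_3(z)=V(a^2b^2z|b^2z,b^4z)B(b^2z),\\
\Xi(z)=V(a^2bz|b^3z)B(bz),
\end{gather}
and define
\begin{gather}
K^{\pm}(z)=a^{\varphi_0}\exp\Big(\pm\sum_{m>0}\frac{1-a^{\mp2m}}{m}\varphi_{\pm m}z^{\mp m}\Big)B^{\pm}(z),\qquad T(z)=X(z)-\mu\,\Xi(z),\label{eq: real KT}\\
G^+(z)=\psi^+(z),\qquad G^-(z)=\br{q}^{-2}\big(\Lambda_2(z)-\Lambda_1(z)-\Lambda_3(z)\big).\label{eq: real G}
\end{gather}
\end{definition}

\begin{theorem}\label{thm: real}
The operators (\ref{eq: real KT}) and (\ref{eq: real G}) make $\cF\otimes\cH\otimes\cV$ a module of $\SV$ in the Neveu--Schwarz sector.
\end{theorem}

The proof is given in Appendix \ref{sec: pf real}.
If $\ket{\eta}\in\cV$ is a highest weight vector of level $0$, then $\ket{\mathrm{vac}}=\ket{0}\otimes\ket{0}\otimes\ket{\eta}$ is killed by all positive modes.
Its eigenvalues are $K_0^{\pm}=u$ and
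\begin{equation}\label{eq: h eta}
T_0=h=u\eta-\mu u^2.
\end{equation}

\begin{remark}
Solving (\ref{eq: real KT}) for $\cT(z)$ gives
\begin{equation}
\cT(z)=u^{-1}\,Y^-(z)^{-1}\big(T(z)+\mu\,\Xi(z)\big)Y^+(z)^{-1}.
\end{equation}
This is the counterpart for $\SV$ of the fused $q$-deformed Virasoro currents of \cite{Oh}.
\end{remark}

\section{Verma modules}\label{sec: Verma}

In this section, we show that the ordered monomials span every highest weight module, and we define the Gram matrices.
To cover all parameter values at once, we allow coefficients in the integral domain
\begin{equation}
R=\C\big[q^{\pm1},b^{\pm1},\br{q}^{-1},\br{a}^{-1},\br{b^2}^{-1},u^{\pm1},h\big],
\end{equation}
in which $q,b,u,h$ are indeterminates.
All the relations, written in modes, have coefficients in $R$.
For partitions $\lambda$ and $\nu$, we write $K^-_{-\lambda}=K^-_{-\lambda_1}K^-_{-\lambda_2}\cdots$ and $T_{-\nu}=T_{-\nu_1}T_{-\nu_2}\cdots$.

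\begin{lemma}\label{lem: span}
Consider a module over $\C$ or over $R$, in either sector.
Let $w$ be an eigenvector of $K_0^{\pm}$, with invertible eigenvalue, and of $T_0$.
Suppose that
\begin{equation}
K^+_mw=T_mw=0\quad(m>0),\qquad G^{\pm}_mw=0\quad(m>m_{\pm}).
\end{equation}
Then any word in the generators applied to $w$ is a linear combination of the vectors
\begin{equation}\label{eq: ordered}
K^-_{-\lambda}T_{-\nu}\,G^+_{m_1}\cdots G^+_{m_r}\,G^-_{n_1}\cdots G^-_{n_s}\,w
\qquad(m_1<\dots<m_r\leq m_+,\ \ n_1<\dots<n_s\leq m_-)
\end{equation}
whose monomials have the same level and charge as the word.
\end{lemma}

\begin{proof}
Give $K^{\pm}_m$, $G^{\pm}_m$ and $T_m$ the weights $0$, $3$ and $4$, respectively.
We argue by induction on the total weight $d$ of the word.

In modes, (\ref{eq: KK})--(\ref{eq: KG}) are finite sums that preserve the weight.
They allow us to move each $K^-_{-m}$ with $m>0$ to the left end and each $K^+_m$ with $m\geq0$ to the right end, where it acts on $w$ by a scalar.
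We may therefore assume that the word is $K^-_{-\lambda}$ followed by a word in the $T_m$ and $G^{\pm}_m$.

Now exchange two adjacent letters of the latter word, with a sign if both are odd.
The error is given by (\ref{eq: GG0}), (\ref{eq: GG mode}) or (\ref{eq: GT mode}), and it is a finite sum on the vector standing to its right.
For $[G^+_m,G^-_n]_+$, $[G^{\pm}_m,T_n]$ and $[T_m,T_n]$, the weights $6$, $7$ and $8$ are replaced by weights at most $4$, $3$ and $6$, respectively.
So modulo words of weight less than $d$, we may permute these letters freely.

If the word contains $T_m$ with $m\geq0$ or $G^{\pm}_m$ with $m>m_{\pm}$, we move that letter to the right end.
The result is zero or has smaller weight.
If an odd letter is repeated, the word vanishes modulo smaller weight by (\ref{eq: GG0}).
In the remaining case we sort the letters into the order (\ref{eq: ordered}).
Every step is homogeneous in level and charge.
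\end{proof}

\begin{definition}\label{def: Verma}
Take the free $R$-algebra on the generators, and divide it by the left ideal generated by $K_0^{\pm}-u$, $T_0-h$ and all words of negative level.
The infinite sums in Definition \ref{def: SV} are finite on each vector of this quotient.
Let $M_R$ be its further quotient by the submodule generated by the relations applied to all vectors, and let $\ket{h,u}$ be the image of $1$.
For complex parameters satisfying (\ref{eq: adm}) and $u\neq0$, the Verma module $M_{h,u}$ is defined in the same way over $\C$.
\end{definition}

The module $M_{h,u}$ is the specialization of $M_R$.
It is universal among the modules graded by non-negative levels that are generated by a vector of level $0$ with $K_0^{\pm}=u$ and $T_0=h$.
Submodules are always assumed to be graded by level and charge.

Let $I$ be the set of quadruples $i=(\lambda,\nu,\sigma,\tau)$, where $\lambda,\nu$ are partitions and $\sigma,\tau$ are strictly decreasing finite sequences of positive elements of $\Z+\frac12$.
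We set
\begin{equation}
E_i=K^-_{-\lambda}\,T_{-\nu}\,G^+_{-\sigma}\,G^-_{-\tau},\qquad G^+_{-\sigma}=G^+_{-\sigma_1}G^+_{-\sigma_2}\cdots,\qquad G^-_{-\tau}=G^-_{-\tau_1}G^-_{-\tau_2}\cdots.
\end{equation}
Let $I_{n,j}$ be the set of $i$ for which $E_i$ has level $n$ and charge $j$.
It has $P(n,j)$ elements.
The number $P_\ell(n,j)$ counts those with $\ell\in\sigma$ if $\ell>0$, and those with $-\ell\in\tau$ if $\ell<0$.
Also, $P(n-rs,j)$ counts those for which $\lambda$ has at least $s$ parts equal to $r$, and likewise for $\nu$.
Writing $\#$ for the number of parts, we get
\begin{equation}\label{eq: count}
\sum_{i\in I_{n,j}}\#\lambda=\sum_{i\in I_{n,j}}\#\nu=\sum_{r,s\geq1}P(n-rs,j),\qquad
\sum_{i\in I_{n,j}}(\#\sigma+\#\tau)=\sum_\ell P_\ell(n,j).
\end{equation}

By Lemma \ref{lem: span}, the vectors $E_i\ket{h,u}$ span $M_R$.
In particular the level $0$ part is $R\ket{h,u}$.
It is free of rank one.
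Indeed, an element of $R$ that kills $\ket{h,u}$ vanishes at each point where a non-zero highest weight module exists.
Such points are Zariski dense by Theorem \ref{thm: real}, Fact \ref{fact: Vir}(iii) and (\ref{eq: h eta}).

\begin{definition}
The Gram matrix $S_{n,j}=(S_{i,i'})_{i,i'\in I_{n,j}}$ is the matrix over $R$ defined by
\begin{equation}
E_i^*E_{i'}\ket{h,u}=S_{i,i'}\ket{h,u}.
\end{equation}
Its determinant is the Kac determinant at level $n$ and charge $j$.
\end{definition}

The specialization of $S_{n,j}$ can be computed in any non-zero highest weight module with the given highest weight.

\section{Limit $h\rightarrow\infty$}\label{sec: lim}

In this section, we determine the degree and the leading coefficient of $\det S_{n,j}$ as a polynomial in $h$.
In the limit, both $T(z)$ and $G^-(z)$ reduce to single vertex operators.

\begin{proposition}\label{prop: lead}
Put $d=2\sum_{r,s\geq1}P(n-rs,j)+\sum_\ell P_\ell(n,j)$.
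The degree of $\det S_{n,j}$ in $h$ is at most $d$, and the coefficient of $h^d$ is
\begin{equation}\label{eq: lead}
\prod_{r,s\geq1}\Big(-\big(a^ju\br{a^r}\br{q^r}\big)^2\Big)^{P(n-rs,j)}\prod_{\ell\in\Z+\frac12}\big(b^{-2\ell}\br{q}^{-2}\big)^{P_\ell(n,j)}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat complex $q,b,u$ satisfying (\ref{eq: adm2}).
We apply Theorem \ref{thm: real} with $\cV$ the Fock module of Fact \ref{fact: Vir}(iii), and let $v\to\infty$.
Then $h=uv+O(1)$.

Put $x_m=y_m+y'_m$ and $\beta_m=(b^m+b^{-m})y_m$.
The space $\cH\otimes\cV$ is the polynomial ring in the $x_{-m}$ and $\beta_{-m}$ with $m>0$, and
\begin{equation}\label{eq: x beta}
[x_m,x_{-m}]=0,\qquad[x_m,\beta_{-m}]=[\beta_m,x_{-m}]=-m\br{a^m}\br{q^m}.
\end{equation}
Define $\mathsf{Z}_{\pm m}$ and $\mathsf{B}_{\pm m}$ by
\begin{equation}
Z^{\pm}(z)=\exp\Big(\sum_{m>0}\frac{x_{\pm m}}{m}z^{\mp m}\Big)=\sum_{m\geq0}\mathsf{Z}_{\pm m}z^{\mp m},\qquad
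B^{\pm}(z)=u\sum_{m\geq0}\mathsf{B}_{\pm m}z^{\mp m},
\end{equation}
and put $Z(z)=Z^-(z)Z^+(z)$.
The currents $K^{\pm}(z)$ and $G^+(z)$ do not depend on $v$, while
\begin{equation}\label{eq: limit}
T(z)=uv\,Z(z)+O(1),\qquad G^-(z)=uv\,\br{q}^{-2}\psi^-(b^2z)Z(bz)+O(1).
\end{equation}
Let $S^\infty$ be the Gram matrix computed with the coefficients of $uv$ in (\ref{eq: limit}) in place of $T(z)$ and $G^-(z)$.
We extract $(uv)^{\#\nu+\#\tau}$ from the column indexed by $i$, and $(uv)^{\#\nu+\#\sigma}$ from the row indexed by $i$.
By (\ref{eq: count}), we obtain
\begin{equation}
\det S_{n,j}=(uv)^d\big(\det S^\infty+O(v^{-1})\big).
\end{equation}
It remains to show that $\det S^\infty$ equals (\ref{eq: lead}).

The vectors $e_i=\mathsf{B}_{-\lambda}\mathsf{Z}_{-\nu}\psi^+_{-\sigma}\psi^-_{-\tau}\ket{\mathrm{vac}}$ form a basis of $\cF\otimes\cH\otimes\cV$.
Consider the limiting form of $E_i\ket{\mathrm{vac}}$.
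All factors $Z^+$ stand to the right of all factors $K^-$, so they act as $1$ by (\ref{eq: x beta}).
Thus $T_{-m}$ acts as $\mathsf{Z}_{-m}$.
The mode $G^-_{-m}$ acts as $\br{q}^{-2}b^{2m}\psi^-_{-m}$ plus terms of positive degree in the $\mathsf{Z}_{-l}$.
On vectors of charge $j$, the mode $K^-_{-m}$ acts as $a^ju\,\mathsf{B}_{-m}$ plus terms containing $\mathsf{B}_{-l}$ with $l<m$.
Hence the limiting form of $E_i\ket{\mathrm{vac}}$ is
\begin{equation}\label{eq: tri1}
(a^ju)^{\#\lambda}\prod_{m\in\tau}\big(\br{q}^{-2}b^{2m}\big)\cdot e_i
\end{equation}
plus a combination of vectors $e_{i'}$ with $|\lambda'|<|\lambda|$, or with $\lambda'=\lambda$ and $|\nu'|>|\nu|$.

Let $e_i^*$ be the covector obtained from $e_i$ by reversing the order, negating the indices and exchanging $\psi^+$ with $\psi^-$.
In the same way, the limiting form of $\bra{\mathrm{vac}}E_i^*$ is
\begin{equation}\label{eq: tri2}
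(a^ju)^{\#\lambda}\prod_{m\in\sigma}\big(\br{q}^{-2}b^{-2m}\big)\cdot e_i^*
\end{equation}
plus a combination of covectors $e_{i'}^*$ with the same restriction on $i'$.
Both changes of basis are triangular.
So $\det S^\infty$ is the product of all the scalars in (\ref{eq: tri1}) and (\ref{eq: tri2}), multiplied by $\det(e_i^*e_{i'})$.

In the pairing $e_i^*e_{i'}$, the fermionic monomials are dual to each other.
Identify the bosonic part with the tensor square of the ring of symmetric functions, with $\beta_{-r}$ and $x_{-r}$ as the two families of power sums.
Then $\mathsf{B}_{-m}$ and $\mathsf{Z}_{-m}$ are complete symmetric functions, whose products have Gram determinant $1$ for the Hall pairing.
Our pairing is the Hall pairing twisted by the ring endomorphism which acts on $\C\beta_{-r}\oplus\C x_{-r}$ by the matrix of the commutators divided by $r$.
By (\ref{eq: x beta}), this $2\times2$ matrix has determinant $-\br{a^r}^2\br{q^r}^2$.
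We put it in triangular form and count the occurrences of its two eigenvalues as in (\ref{eq: count}).
This gives
\begin{equation}
\det(e_i^*e_{i'})_{i,i'\in I_{n,j}}=\prod_{r,s\geq1}\big(-\br{a^r}^2\br{q^r}^2\big)^{P(n-rs,j)}.
\end{equation}
Together with (\ref{eq: count}), this proves (\ref{eq: lead}).
\end{proof}

\section{Kac determinant}\label{sec: Kac}

In this section, we prove the main theorem.
Recall the polynomials $f_{r,s}$ and $g_\ell$ from (\ref{eq: f}) and (\ref{eq: g}).

\begin{theorem}\label{thm: Kac}
The following identity holds in $R$:
\begin{equation}\label{eq: Kac}
\det S_{n,j}=\prod_{r,s\geq1}\Big(-\big(a^ju\br{a^r}\br{q^r}\big)^2f_{r,s}\Big)^{P(n-rs,j)}
\prod_{\ell\in\Z+\frac12}\Big(b^{-2\ell}\br{q}^{-2}g_\ell\Big)^{P_\ell(n,j)}.
\end{equation}
Moreover, for all complex $q,b$ satisfying (\ref{eq: adm}), all $h$ and all $u\neq0$, the vectors $E_i\ket{h,u}$ $(i\in I)$ form a basis of $M_{h,u}$.
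\end{theorem}

For example,
\begin{equation}
\det S_{\frac12,\pm1}=b^{\mp1}\br{q}^{-2}g_{\pm\frac12},\qquad
\det S_{1,0}=-u^2\br{a}^2\br{q}^{-2}f_{1,1}\,g_{\frac12}\,g_{-\frac12}.
\end{equation}

\begin{remark}
If we parametrize $h=u(v+v^{-1})-\mu u^2$, then
\begin{equation}
f_{r,s}=u^2\br{vq^{r-(k+2)s}}\br{vq^{-r+(k+2)s}},\qquad g_\ell=u\ang{vuq^{2\ell}}\ang{vu^{-1}q^{-2\ell}}.
\end{equation}
For $u=q^{\mathsf u}$, $v=q^{\mathsf v}$ and $q\to1$, the leading terms are proportional to $\mathsf v^2-(r-(k+2)s)^2$ and $\mathsf v^2-(\mathsf u+2\ell)^2$.
These are the two families of factors in the undeformed formula \cite{BFK}, and the multiplicities are the same.
The prefactor in (\ref{eq: Kac}) depends on our normalization of the monomials $E_i$.
\end{remark}

The uncharged factors come from the decoupled current $\cT(z)$.

\begin{proposition}\label{prop: neutral}
Fix complex $q,b$ satisfying (\ref{eq: adm}) and (\ref{eq: adm2}), fix $u\neq0$, and put $h=u\eta-\mu u^2$.
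There are square matrices $A$ and $A'$ over $\C[\eta]$ such that
\begin{equation}\label{eq: factor}
S_{n,j}=A'S^{\Vir}A,
\end{equation}
where $S^{\Vir}$ is a direct sum of Gram matrices of $M^{\Vir}_\eta$.
Moreover,
\begin{equation}\label{eq: det SVir}
\det S^{\Vir}=C\prod_{r,s\geq1}f_{r,s}^{P(n-rs,j)}
\end{equation}
with $C$ independent of $\eta$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm: real} with $\cV=M^{\Vir}_\eta$.
Choose a homogeneous basis $\{\xi\}$ of $\cF\otimes\cH$, and let $\{\xi^\vee\}$ be the dual basis.
The number of pairs $(\xi,\nu)$ of total level $n$ and charge $j$ is $P(n,j)$.
By Fact \ref{fact: Vir}(i), the vector $E_i\ket{\mathrm{vac}}$ is a $\C[\eta]$-linear combination of the vectors $\xi\otimes\cT_{-\nu}\ket{\eta}$.
Similarly, $\bra{\mathrm{vac}}E_i^*$ is a $\C[\eta]$-linear combination of the covectors $\xi^\vee\otimes\bra{\eta}\cT_\nu$.
Let $A$ and $A'$ be the matrices of coefficients.
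Then (\ref{eq: factor}) holds, and the Gram matrix of $M^{\Vir}_\eta$ at level $m$ occurs in $S^{\Vir}$ with multiplicity $\dim(\cF\otimes\cH)_{n-m,j}$.
Since
\begin{equation}
\sum_m\pi(m-rs)\dim(\cF\otimes\cH)_{n-m,j}=P(n-rs,j),\qquad f_{r,s}=u^2(\eta^2-\eta_{r,s}^2),
\end{equation}
Fact \ref{fact: Vir}(ii) gives (\ref{eq: det SVir}).
\end{proof}

The charged factors come from the extremal vectors.
Define $w_J\in M_{h,u}$ for $J\in\Z$ by
\begin{equation}
w_0=\ket{h,u},\qquad w_{J+1}=G^+_{-J-\frac12}w_J\quad(J\geq0),\qquad w_{J-1}=G^-_{J-\frac12}w_J\quad(J\leq0).
\end{equation}

\begin{lemma}\label{lem: extremal}
The vector $w_J$ is killed by $K^+_m$ and $T_m$ for $m>0$, and by $G^{\pm}_m$ for $m>\mp J-\frac12$.
It satisfies
\begin{equation}\label{eq: ext eigen}
K_0^{\pm}w_J=a^Ju\,w_J,\qquad T_0w_J=\big(h+\mu u^2(1-q^{2J})\big)w_J.
\end{equation}
For $\ell=J+\frac12$, we have
\begin{equation}\label{eq: ext norm}
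G^-_\ell G^+_{-\ell}w_J=b^{-2\ell}\br{q}^{-2}g_\ell\,w_J,\qquad
G^+_{-\ell}G^-_\ell w_{J+1}=b^{-2\ell}\br{q}^{-2}g_\ell\,w_{J+1}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $w_J$ has charge $J$ and level $J^2/2$.
By Lemma \ref{lem: span}, $M_{h,u}$ has no non-zero vector of charge $J'$ and level less than $J'^2/2$, for any $J'$.
This gives the annihilation conditions.
The eigenvalue of $K_0^{\pm}$ follows from (\ref{eq: KG}).

For $m=\mp J-\frac12$, only the term $K_0^-G^{\pm}_mK_0^+$ of $\widehat{G}^{\pm}_m$ acts non-trivially on $w_J$.
So (\ref{eq: GT mode}) gives
\begin{equation}
[G^{\pm}_m,T_0]w_J=\pm\mu\br{q}u^2q^{2J\pm1}G^{\pm}_mw_J=\mu u^2\big(q^{2J\pm2}-q^{2J}\big)G^{\pm}_mw_J,
\end{equation}
and the eigenvalue of $T_0$ follows by induction on $|J|$.

Since $G^-_\ell w_J=0$ and $G^+_{-\ell}w_{J+1}=0$, the products in (\ref{eq: ext norm}) can be replaced by $[G^+_{-\ell},G^-_\ell]_+$.
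By (\ref{eq: GG mode}) and (\ref{eq: ext eigen}), this anticommutator acts on $w_{\ell\pm\frac12}$ by
\begin{equation}
b^{-2\ell}\br{q}^{-2}\Big(h+\mu u^2-q^{-2\ell}+q^{2\ell}u^2\,\frac{a^{\pm1}\br{q}-q^{\pm1}\br{a}}{\br{b}}\Big).
\end{equation}
The last fraction equals $-1$ for both signs.
\end{proof}

\begin{proposition}\label{prop: charged}
Fix complex parameters satisfying (\ref{eq: adm}) and $u\neq0$.
Suppose that $g_\ell=0$, and that $g_{\ell'}\neq0$ for all $\ell'$ strictly between $0$ and $\ell$.
Then
\begin{equation}
\rank S_{n,j}\leq P(n,j)-P_\ell(n,j).
\end{equation}
\end{proposition}

\begin{proof}
We treat $\ell>0$ and put $J=\ell-\frac12$.
For $\ell<0$, the same argument applies with the roles of $G^+$ and $G^-$ exchanged, using the second formula in (\ref{eq: ext norm}).

By (\ref{eq: ext norm}) and the assumption on the $g_{\ell'}$, we can recover $w_0$ from $w_J$.
Thus $w_J$ generates $M_{h,u}$, and in particular $w_J\neq0$.
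Let $M'$ be the submodule generated by $w_{J+1}$.
As $g_\ell=0$, the vector $w_{J+1}$ is killed by $G^-_m$ for all $m\geq\ell$.
By Lemma \ref{lem: span}, $M'$ is spanned by monomials, applied to $w_{J+1}$, in which each $G^+$ has level at least $\ell+1$ and each $G^-$ has level at least $1-\ell$.
Such a vector has charge $J$ only if it contains one more $G^-$ than $G^+$.
Its level is then at least $\frac12(J+1)^2+1-\ell=\frac12J^2+1$.
Hence $w_J\notin M'$, and so $M'$ does not contain $\ket{h,u}$.
It follows that $E_i^*$ kills the part of $M'$ of level $n$ and charge $j$ for every $i\in I_{n,j}$.
Therefore
\begin{equation}
\rank S_{n,j}\leq\dim(M_{h,u}/M')_{n,j}.
\end{equation}

The quotient $M_{h,u}/M'$ is generated by $w_J$, which is now killed by $G^+_m$ for $m\geq-\ell$ and by $G^-_m$ for $m\geq\ell$.
By Lemma \ref{lem: span}, its character is bounded coefficientwise by
\begin{equation}
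\zeta^Jp^{J^2/2}\,\frac{\prod_{m>\ell}(1+\zeta p^m)\prod_{m>-\ell}(1+\zeta^{-1}p^m)}{\prod_{l\geq1}(1-p^l)^2}=\frac{\chi(p,\zeta)}{1+\zeta p^\ell},
\end{equation}
where $m$ runs over $\Z+\frac12$.
The equality follows from $1+\zeta^{-1}p^{-m}=\zeta^{-1}p^{-m}(1+\zeta p^m)$ for $0<m<\ell$.
By (\ref{eq: Pl}), the coefficient of $p^n\zeta^j$ on the right is $P(n,j)-P_\ell(n,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Kac}]
Choose $(q,b,u)$ so that (\ref{eq: adm}) and (\ref{eq: adm2}) hold, and so that the polynomials $g_\ell\in\C[h]$ are coprime to each other and to all the $f_{r,s}$.
This excludes only a countable union of hypersurfaces.
By Proposition \ref{prop: neutral}, $\det S_{n,j}$ is divisible in $\C[h]$ by $\prod f_{r,s}^{P(n-rs,j)}$.
At the root of $g_\ell$, the matrix $S_{n,j}$ has corank at least $P_\ell(n,j)$ by Proposition \ref{prop: charged}.
So the determinant is also divisible by $g_\ell^{P_\ell(n,j)}$.
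The product of all these factors is monic in $h$, and its degree is the number $d$ of Proposition \ref{prop: lead}.
That proposition now gives (\ref{eq: Kac}) for our choice of $(q,b,u)$.
These choices are Zariski dense, so the identity holds in $R$.

Suppose that $\sum_{i\in I_{n,j}}r_iE_i\ket{h,u}=0$ in $M_R$.
Applying the $E_{i'}^*$ shows that the vector $(r_i)$ is in the kernel of $S_{n,j}$.
Since $R$ is a domain and $\det S_{n,j}\neq0$ in $R$, all the $r_i$ vanish.
With Lemma \ref{lem: span}, this shows that $M_R$ is free with basis $E_i\ket{h,u}$.
The same is then true of each specialization $M_{h,u}$.
\end{proof}

\section{Irreducible modules and the Ramond sector}\label{sec: irr}

In this section, we apply Theorem \ref{thm: Kac} to the irreducible quotients of the Verma modules, and then transfer it to the Ramond sector.

\subsection{Irreducible modules}

Let $L_{h,u}$ be the quotient of $M_{h,u}$ by its maximal proper submodule, and define $L^{\Vir}_\eta$ in the same way.
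The graded dual of $M_{h,u}$ is a module through (\ref{eq: star}).
Applying Lemma \ref{lem: span} to it, we see that $\bra{h,u}$ followed by any word is a combination of the covectors $\bra{h,u}E_i^*$.
Hence
\begin{equation}\label{eq: rank}
\dim(L_{h,u})_{n,j}=\rank S_{n,j}.
\end{equation}

\begin{corollary}\label{cor: irr}
The Verma module $M_{h,u}$ is irreducible if and only if neither $q$ nor $a$ is a root of unity and none of the $f_{r,s}$ and $g_\ell$ vanishes.
If $q$ and $a$ are not roots of unity and $g_\ell$ is the only vanishing factor, then
\begin{equation}
\ch L_{h,u}=\frac{\chi(p,\zeta)}{1+\zeta^{\sgn\ell}p^{|\ell|}}.
\end{equation}
\end{corollary}

\begin{proof}
Each factor in (\ref{eq: Kac}) has a positive exponent for some $(n,j)$, so the first assertion follows from (\ref{eq: rank}).
In the second case, the corank of $S_{n,j}$ is at least $P_\ell(n,j)$ by Proposition \ref{prop: charged}.
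It is at most the order of vanishing of $\det S_{n,j}$ in $h$, which is also $P_\ell(n,j)$.
\end{proof}

The next theorem allows any number of the $f_{r,s}$ to vanish.
In particular it applies to rational $k$.

\begin{theorem}\label{thm: typical}
Assume (\ref{eq: adm2}), and suppose that $q$ and $a$ are not roots of unity.
Suppose that $g_\ell\neq0$ for all $\ell\in\Z+\frac12$, and put $\eta=(h+\mu u^2)/u$.
Then, with the action of Theorem \ref{thm: real},
\begin{equation}
M_{h,u}\simeq\cF\otimes\cH\otimes M^{\Vir}_\eta,\qquad L_{h,u}\simeq\cF\otimes\cH\otimes L^{\Vir}_\eta.
\end{equation}
In particular,
\begin{equation}
\ch L_{h,u}=\ch L^{\Vir}_\eta\cdot\prod_{m\geq1}\frac{(1+\zeta p^{m-\frac12})(1+\zeta^{-1}p^{m-\frac12})}{1-p^m}.
\end{equation}
\end{theorem}

\begin{proof}
First let $\eta$ be an indeterminate.
By (\ref{eq: Kac}), $\det S_{n,j}$ is a non-zero polynomial in $\eta$, so $C\neq0$ in (\ref{eq: det SVir}).
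As in the last paragraph of the proof of Theorem \ref{thm: Kac}, this implies that the $\cT_{-\nu}\ket{\eta}$ form a basis of $M^{\Vir}_\eta$ for every value of $\eta$.
Comparing (\ref{eq: Kac}) with (\ref{eq: factor}) and (\ref{eq: det SVir}), we see that $\det A'\det A$ is a non-zero constant times $\prod_\ell g_\ell^{P_\ell(n,j)}$.
Hence $A$ and $A'$ are invertible at the given value of $\eta$.

The matrix $A$ represents the homomorphism $M_{h,u}\to\cF\otimes\cH\otimes M^{\Vir}_\eta$ sending $\ket{h,u}$ to $\ket{\mathrm{vac}}$.
This homomorphism is therefore an isomorphism.
It follows that $\cF\otimes\cH\otimes L^{\Vir}_\eta$ is a non-zero quotient of $M_{h,u}$, and so it surjects onto $L_{h,u}$.
Its dimension at level $n$ and charge $j$ is $\rank S^{\Vir}=\rank S_{n,j}$.
By (\ref{eq: rank}), the surjection is bijective.
\end{proof}

\begin{remark}
If $\omega\in\cV$ is a singular vector, then Definition \ref{def: main} shows that $\ket{0}\otimes\ket{0}\otimes\omega$ is a singular vector of $\SV$ of charge $0$.
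Thus the Macdonald polynomials of rectangular shape, which are singular vectors in Fock modules of the $q$-deformed Virasoro algebra \cite{SKAO}, also give singular vectors of $\SV$ in our realization.
We do not determine $\ch L_{h,u}$ when some $g_\ell$ vanishes together with another factor.
\end{remark}

\subsection{Ramond sector}\label{subsec: Ramond}

For $\epsilon=\pm1$, we define the Verma module $M^{\epsilon}_{h,u}$ in the Ramond sector as in Definition \ref{def: Verma}, with the additional condition $G^{\epsilon}_0\ket{h,u}=0$.
The ordered monomials $E_i$ are now formed from $K^-_{-m}$, $T_{-m}$, $G^{\epsilon}_{-m}$ with $m\geq1$ and $G^{-\epsilon}_{-m}$ with $m\geq0$.
Let $S^{\epsilon}_{n,j}(h,u)$ be their Gram matrix at level $n$ and charge $j$.

\begin{theorem}\label{thm: Ramond}
Assume (\ref{eq: adm}) and $u\neq0$.
The vectors $E_i\ket{h,u}$ form a basis of $M^{\epsilon}_{h,u}$.
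Up to a monomial in $q^{1/2}$ and $b^{1/2}$, we have
\begin{equation}
\det S^{\epsilon}_{n,j}(h,u)=\det S_{n-\epsilon j/2,\,j}\big(q^{\epsilon}h,\ (q/b)^{\epsilon/2}u\big).
\end{equation}
\end{theorem}

For $\epsilon=1$, the factors that depend on $h$ are therefore
\begin{equation}
\Big(h+\frac{\mu u^2}{b}\Big)^2-\frac{u^2\eta_{r,s}^2}{a}\quad(r,s\geq1),\qquad
h+\frac{\mu u^2}{b}-\frac{q^{2\ell}u^2}{a}-q^{-2\ell}\quad(\ell\in\Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: Ramond}]
Apply Lemma \ref{lem: flow} with $s=\epsilon/2$ to the Neveu--Schwarz Verma module of highest weight $(q^{\epsilon}h,(q/b)^{\epsilon/2}u)$.
We obtain a module in the Ramond sector.
A vector of level $n'$ and charge $j$ acquires the level $n'+\epsilon j/2\geq0$.
The generating vector has $K_0^{\pm}=u$ and $T_0=h$, and it is killed by $G^{\epsilon}_0$.
So this module is a quotient of $M^{\epsilon}_{h,u}$.
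The Ramond monomials $E_i$ and $E_i^*$ act on it as the Neveu--Schwarz ones, multiplied by monomials in $q^{1/2}$ and $b^{1/2}$.
Both assertions now follow from Theorem \ref{thm: Kac} and Lemma \ref{lem: span}.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm: real}}\label{sec: pf real}

In this appendix, we check the relations of Definition \ref{def: SV} one at a time.
From (\ref{eq: qVir}) and $F(bx)F(x/b)=\gamma(x)$, we obtain
\begin{gather}
[X(z),X(w)]=\kappa\Big(\delta\Big(\frac{b^2w}{z}\Big)B(bw)-\delta\Big(\frac{w}{b^2z}\Big)B(w/b)\Big),\label{eq: XX}\\
X(z)B^-(w)=\gamma(w/z)B^-(w)X(z),\qquad B^+(z)X(w)=\gamma(w/z)X(w)B^+(z),\label{eq: XB}\\
B^+(z)B^-(w)=\gamma(bw/z)\gamma(w/bz)B^-(w)B^+(z).\label{eq: BB}
\end{gather}
The product of two operators $V$ is the operator $V$ with all the arguments combined, multiplied by a scalar.
This scalar has one factor for each argument $z'$ of the first operator and each argument $w'$ of the second.
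The factor is $\ang{z'/w'}$ if the two arguments lie on the same side of the bar, and $\ang{z'/w'}^{-1}$ otherwise.
It is expanded in $w'/z'$.

Let $A$ and $A'$ be two of the currents $G^+,\Lambda_1,\Lambda_2,\Lambda_3,X,\Xi,K$, not both containing $X$.
We define $\no{A(z)A'(w)}$ by combining the operators $V$ and by placing every $B^-$ to the left and every $B^+$ to the right.
Note that $K(z)=V(a^2z|z)B(z)$ and $\no{A(z)K(w)}=K^-(w)A(z)K^+(w)$.
With $x=z/w$, we have
\begin{equation}
A(z)A'(w)=c(A,A')(x)\no{A(z)A'(w)},
\end{equation}
where the function $c(A,A')$ is expanded in $x^{-1}$.
Since $\gamma(x^{-1})=\gamma(x)$ and $\ang{x^{-1}}=-\ang{x}$, the product $A'(w)A(z)$ is given by the same function expanded in $x$, with a minus sign if both currents are odd.
All the poles below are simple by (\ref{eq: adm}).
A pole at $x=\xi$ with $c(A,A')\sim r/\ang{x/\xi}$ contributes
\begin{equation}\label{eq: residue}
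r\,\delta_\xi\no{A(\xi w)A'(w)}
\end{equation}
to the commutator or anticommutator.
Here $\delta_\xi$ stands for $\delta^{\NS}(\xi w/z)$ if $A$ is odd, and for $\delta(\xi w/z)$ if $A$ is even.
For $\gamma(x)$, the value of $r$ is $\kappa$ at $x=b$ and $-\kappa$ at $x=b^{-1}$.

Multiplying the fermionic factors by those in (\ref{eq: XB}) and (\ref{eq: BB}), we find
\begin{gather}
c(K,K)=\gamma_0(x),\q\quad c(X,K)=c(\Xi,K)=\gamma(x),\quad c(G^+,K)=\gamma_-(x),\quad c(\Lambda_i,K)=\gamma_+(x),\label{eq: c K}\\
c(G^+,G^+)=\ang{x},\qquad c(G^+,X)=1,\qquad c(G^+,\Xi)=\frac{\ang{x/a^2b}}{\ang{x/b^3}},\label{eq: c GT}\\
c(G^+,\Lambda_1)=\frac{1}{\ang{x/a^2}},\qquad c(G^+,\Lambda_2)=\frac{1}{\ang{x/b^2}},\qquad c(G^+,\Lambda_3)=\frac{\ang{x/a^2b^2}}{\ang{x/b^2}\ang{x/b^4}},\label{eq: c GL}\\
c(\Lambda_1,\Lambda_1)=c(\Lambda_3,\Lambda_3)=\ang{x},\qquad c(\Lambda_1,\Lambda_2)=c(\Lambda_2,\Lambda_3)=\ang{q^2x},\label{eq: c LL}\\
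c(\Lambda_1,\Lambda_3)=\frac{\ang{q^2x}\ang{q^2x/b^2}}{\ang{x/b^2}},\qquad c(\Lambda_1,X)=1,\qquad c(\Lambda_3,X)=\gamma(b^2x),\label{eq: c LX}\\
c(\Lambda_i,\Xi)=\frac{\ang{q^2b^{2i-3}x}}{\ang{b^{2i-3}x}},\qquad c(X,\Xi)=\gamma(x/b),\qquad c(\Xi,\Xi)=\frac{\ang{a^2x}\ang{x/a^2}}{\ang{b^2x}\ang{x/b^2}},\label{eq: c TT}
\end{gather}
where $i=1,2,3$.
Since $\gamma_{\pm}(x^{-1})=\gamma_{\mp}(x)$ and the series $K^{\pm}(w)$ are invertible, (\ref{eq: c K}) gives (\ref{eq: KK})--(\ref{eq: KG}).

We turn to (\ref{eq: GG0}), which is clear for $G^+$.
For $G^-$, the pairs in (\ref{eq: c LL}) anticommute.
Put $\Theta(z,w)=\delta^{\NS}(b^2w/z)V(|b^2z,b^2w)B(b^2w)$.
By (\ref{eq: c LX}) and (\ref{eq: XX}),
\begin{align}
[\Lambda_1(z),\Lambda_3(w)]_+&=\br{a}\br{q}\,\Theta(z,w),\\
[\Lambda_2(z),\Lambda_2(w)]_+&=\ang{z/w}V(|b^2z,b^2w)[X(bz),X(bw)]=\kappa\br{b}\big(\Theta(z,w)+\Theta(w,z)\big).
\end{align}
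As $\kappa\br{b}=-\br{a}\br{q}$, these terms cancel in $[G^-(z),G^-(w)]_+$.

Next, (\ref{eq: c GL}) gives
\begin{gather}
[G^+(z),\Lambda_1(w)]_+=\delta_{a^2},\qquad[G^+(z),\Lambda_2(w)]_+=\delta_{b^2}X(bw),\\
[G^+(z),\Lambda_3(w)]_+=\mu\,\delta_{b^2}\Xi(bw)-\frac{\br{q}}{\br{b}}\delta_{b^4}K(b^2w),
\end{gather}
and (\ref{eq: GG}) follows.

By (\ref{eq: c GT}), we have $[G^+(z),\Xi(w)]=-\br{q}\delta_{b^3}\widehat{G}^+(bw)$, which proves (\ref{eq: GT}) for $G^+$.
For $G^-$, put
\begin{equation}
\Omega_1=V(|b^3w)B(bw),\qquad\Omega_2=\no{\Lambda_2(w/b)\Xi(w)}=\no{\Lambda_3(w/b)X(w)}.
\end{equation}
From (\ref{eq: XX}), (\ref{eq: c LX}) and (\ref{eq: c TT}), we get
\begin{align}
[\Lambda_1(z),X(w)]&=0,&[\Lambda_1(z),\Xi(w)]&=\br{q}\delta_b\,\Omega_1,\\
[\Lambda_2(z),X(w)]&=\kappa\big(\delta_b\,\Omega_1-\delta_{b^{-3}}\widehat{\Lambda}_1(w/b)\big),&[\Lambda_2(z),\Xi(w)]&=\br{q}\delta_{b^{-1}}\Omega_2,\\
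[\Lambda_3(z),X(w)]&=\kappa\big(\delta_{b^{-1}}\Omega_2-\delta_{b^{-3}}\widehat{\Lambda}_2(w/b)\big),&[\Lambda_3(z),\Xi(w)]&=\br{q}\delta_{b^{-3}}\widehat{\Lambda}_3(w/b).
\end{align}
Since $-\mu\br{q}=\kappa$, the terms with $\Omega_1$ and $\Omega_2$ cancel in $[G^-(z),T(w)]$.
What remains is $\kappa\,\delta_{b^{-3}}\widehat{G}^-(w/b)$, as required.

Finally, we prove (\ref{eq: TT}).
By (\ref{eq: XX}) and (\ref{eq: c TT}), the commutator $[T(z),T(w)]$ is supported at $x=1$ and $x=b^{\pm2}$.
At $x=1$, the contributions of $[X(z),\Xi(w)]$ and $[\Xi(z),X(w)]$ cancel.
The coefficient of $\delta(b^2w/z)$ is
\begin{equation}\label{eq: TT coeff}
\kappa\Big(B(bw)-\mu\no{X(b^2w)\Xi(w)}+\mu\frac{\br{ab}}{\br{b^2}}\no{\Xi(b^2w)\Xi(w)}\Big).
\end{equation}
We have already proved (\ref{eq: GG}), so Lemma \ref{lem: W} applies.
Evaluating (\ref{eq: c GL}) at $x=1$, we obtain
\begin{equation}
W(z)=-\frac{\br{q}}{\br{a}}\Big(V(z|a^2z)-\mu V(z|b^2z)X(bz)+\mu\frac{\br{ab}}{\br{b^2}}V(z,a^2b^2z|b^2z,b^4z)B(b^2z)\Big).
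\end{equation}
Passing from $W(z)$ to $\widehat{W}(z)$ multiplies each term by $V(a^2z|z)B(z)$ inside the normal ordering.
Hence (\ref{eq: TT coeff}) equals $\mu\br{a}\widehat{W}(bw)$.
The term at $x=b^{-2}$ is obtained by exchanging $z$ and $w$.
This completes the proof of Theorem \ref{thm: real}.
\qed

\section{Some formulas on the current $W(z)$}\label{sec: W}

This appendix contains two lemmas that handle the normal ordering in (\ref{eq: W}).
The first is the computation of $G^+(z)G^-(z)$ from \cite[Section 2]{AHKS}, in the form that we need.

\begin{lemma}\label{lem: W}
Suppose that operators $K^{\pm}_m,T_m,G^{\pm}_m$ satisfy (\ref{eq: GG mode}), and that each vector is killed by all modes of large index.
Define $W_l$ by (\ref{eq: W}).
For any vector $w$ and any $l\in\Z$, the series $\sum_{m+n=l}x^{-m}G^+_mG^-_nw$ is the expansion of a rational function of $x^{1/2}$.
This function is regular at $x^{1/2}=1$, and its value there is $-\br{q}^{-3}W_lw$.
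\end{lemma}

\begin{proof}
Let $\theta(e)$ be $1$, $\frac12$ or $0$ according as $e$ is positive, zero or negative.
Then
\begin{equation}
G^+_mG^-_n=\fno{G^+_mG^-_n}+\theta(m-n)[G^+_m,G^-_n]_+.
\end{equation}
The first term gives a finite sum on $w$.
In the second, $e=m-n$ runs over $l+2\Z^{\mathrm A}$, and $x^{-m}=x^{-l/2}x^{-e/2}$.
By (\ref{eq: GG mode}), we have to sum $\theta(e)\rho^e$ for $\rho=\xi x^{-1/2}$ and $\xi=b^2,b,a$.
The sum over odd $e$ is $-1/\br{\rho}$, and the sum over even $e$ is $-(\rho+\rho^{-1})/2\br{\rho}$.
In both cases the value at $x^{1/2}=1$ is $-c_l(\xi)/\br{q}$.
Comparison with (\ref{eq: W}) gives the claim.
\end{proof}

\begin{lemma}\label{lem: flow}
Let $s\in\frac12\Z$.
On any module of $\SV$, the operators
\begin{equation}
\widetilde{G}^+_m=G^+_{m+s},\qquad\widetilde{G}^-_m=a^{-2s}G^-_{m-s},\qquad
\widetilde{K}^{\pm}_m=(b/q)^sK^{\pm}_m,\qquad\widetilde{T}_m=q^{-2s}T_m
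\end{equation}
again satisfy the relations of $\SV$.
The sector changes if and only if $s\notin\Z$.
\end{lemma}

\begin{proof}
The relations (\ref{eq: KK})--(\ref{eq: GG0}) are unaffected.
The relation (\ref{eq: GG mode}) is preserved because $a^{-2s}b^{4s}=(b/q)^{2s}$ and $a^{-2s}b^{2s}=q^{-2s}$.
The first relation in (\ref{eq: GT mode}) is preserved because $q^{-2s}b^{2s}=(b/q)^{2s}$.
The series in Lemma \ref{lem: W} is multiplied by $a^{-2s}x^s$, so the new current $\widetilde{W}(z)$ is $a^{-2s}W(z)$.
Hence both sides of the second relation in (\ref{eq: GT mode}) are multiplied by $q^{-4s}=(b/q)^{2s}a^{-2s}$.
\end{proof}

\end{document}
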